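\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Lorentzian Liouville rigidity by the maximum principle]
{A Maximum Principle Proof of Liouville Rigidity for a Lorentzian Prescribed Mean Curvature Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ma, Wu, Wu, and Yu that
\[
\operatorname{div}\left(\frac{\nabla u}{\sqrt{1-|\nabla u|^2}}\right)+u^p=0
\qquad\text{in }\mathbb R^n
\]
has no nontrivial nonnegative $C^2$ solution with $|\nabla u|<1$ when
$n\geqslant2$, $p\geqslant1$, and $(n-2)p\leqslant n+2$. Both this theorem and
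the universal bounds for $u$ and $W=(1-|\nabla u|^2)^{-1/2}$ are derived by the
maximum principle from one differential inequality for $W+u^{p+1}/(p+1)$. The
argument is the same for all dimensions and exponents, the critical exponent
included, and it also covers $0<p<1$. It uses no integral estimate, no blow-up
analysis, and no theorem on the Lane--Emden equation.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

This paper concerns nonnegative solutions of
\begin{equation}\label{eq:main}
\operatorname{div}\left(\frac{\nabla u}{\sqrt{1-|\nabla u|^2}}\right)+u^p=0
\qquad\text{in }\mathbb R^n
\end{equation}
with $|\nabla u|<1$ at every point. The equation prescribes the mean curvature
of a spacelike graph in Lorentz--Minkowski space as a power of its height; see
Cheng and Yau \cite{ChengYau} and Bartnik and Simon \cite{BartnikSimon} for the
basic theory of such graphs. It has no scaling invariance, and its ellipticity
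ratio is the square of the Lorentz factor
\[
W\coloneqq(1-|\nabla u|^2)^{-1/2},
\]
which is not assumed to be bounded.

For $n\geqslant3$, Azzollini \cite{Azzollini} showed that radial ground states
exist if $p>\frac{n+2}{n-2}$ and do not exist if $1<p<\frac{n+2}{n-2}$. Byeon,
Ikoma, Malchiodi, and Mari \cite[Proposition~2.7 and Remark~2.8]{BIMM} excluded
finite-energy solutions for $1<p\leqslant\frac{n+2}{n-2}$ and conjectured that
this range admits no positive weak solution at all. For classical solutions the
conjecture was proved by Ma, Wu, Wu, and Yu \cite{MWWY}.

The proof in \cite{MWWY} first bounds $u$ and $W$ and then integrates a
weighted tensor identity. Together with estimates for integrals of powers of
$u$, this settles $n\leqslant6$. Higher dimensions require in addition the
convergence of rescaled Green kernels, the theorems of Gidas--Spruck
\cite{GidasSpruck} and Caffarelli--Gidas--Spruck \cite{CGS}, a Pohozaev
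analysis of necks around bubbles, a count of concentration cores, and a
feedback inequality. Shi and Zhang \cite{ShiZhang} have since treated
$\sigma_k$ curvature equations by a similar scheme. Our purpose is to replace
these steps by an elementary pointwise argument.

\begin{theorem}\label{thm:main}
Let $n\geqslant2$, $p>0$, and $(n-2)p\leqslant n+2$. If
$u\in C^2(\mathbb R^n)$ solves \eqref{eq:main} with $u\geqslant0$ and
$|\nabla u|<1$, then $u\equiv0$.
\end{theorem}

The a priori bounds needed along the way also have a short proof, and they
require no upper restriction on $p$.

\begin{theorem}[Universal bounds]\label{thm:bounds}
Let $n\geqslant2$ and $p>0$. If $u\in C^2(\mathbb R^n)$ solves \eqref{eq:main}
with $u\geqslant0$ and $|\nabla u|<1$, then $u$ and $W$ are bounded by a
constant depending only on $n$ and $p$.
\end{theorem}

For $p\geqslant1$ these are Theorems~1.1 and~1.2 of \cite{MWWY}; the range
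$0<p<1$ costs nothing extra here. Azzollini's solutions show that the upper
bound on $p$ in Theorem~\ref{thm:main} cannot be raised.

Here is an outline of the proof. We work with
\begin{equation}\label{eq:VP}
V\coloneqq W+\frac{u^{p+1}}{p+1},\qquad
P\coloneqq\frac{V-1}{u^a},\qquad
a\coloneqq\frac{n-1}{n}(p+1).
\end{equation}
The Codazzi equation and the Cauchy--Schwarz inequality give a lower bound for
the Laplacian of $V$ on the graph. With a quadratic cutoff, this bounds $W$ in
terms of $u$. Touching the graph from below by a hyperboloid then bounds $u$.
Finally, we apply the same differential inequality along a maximizing sequence
of the bounded function
\begin{equation}\label{eq:P-eps}
P_\varepsilon\coloneqq
\frac{V-1}{(\sqrt u+\varepsilon)^{2a(1+K\varepsilon)}},
\qquad K,\varepsilon>0.
\end{equation}
As $\varepsilon\to0$, this yields $P\leqslant5K^{-2(p+1)/n}$ for any positive
solution. Since $P>0$ and $K$ is arbitrary, there is no such solution. The
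critical exponent is reached because of the last term in
\begin{equation}\label{eq:gain}
2(W-1)=\Bigl(W-\frac1W\Bigr)+\frac{(W-1)^2}{W},
\end{equation}
which has no counterpart for $\Delta u+u^p=0$.

Several ingredients come from earlier work. The plan of proving a Bernstein
estimate and then comparing with a hyperboloid is taken from \cite{MWWY}.
Cutoffs involving the height, combined with the trace inequality for the second
fundamental form, go back to \cite{ChengYau}; see also \cite{Bartnik,Korevaar}.
The function $V$ is a $P$-function of the kind studied by Payne and Philippin
\cite{PaynePhilippin} and Modica \cite{Modica}, and the maximizing sequences are
those of Omori and Yau \cite{Omori,Yau}. The variable $2(W-1)$ and a positive
quartic remainder appear in the integral identities of \cite{ShiZhang}. The
closest precedents for our last step are due to Lu \cite{Lu}, who reproved the
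Gidas--Spruck theorem by applying the maximum principle to gradient quantities
weighted by powers of $u+\varepsilon$, and to Zhang \cite{Zhang}, who bounded
the analogue of $P$ for the critical $p$-Laplace equation using a multiplier
built from an ordinary differential equation. What we add is the explicit
weight in \eqref{eq:P-eps}, which turns \eqref{eq:gain} directly into
nonexistence, and the shorter derivation of Theorem~\ref{thm:bounds}.

Section~\ref{sec:geometric} derives the inequality for $V$.
Sections~\ref{sec:bernstein} and~\ref{sec:height} prove
Theorem~\ref{thm:bounds}. Section~\ref{sec:contact} contains the maximum
principle at infinity, and Section~\ref{sec:liouville} applies it to prove
Theorem~\ref{thm:main}. The only results used without proof are the Codazzi
equation, the strong maximum principle, and interior Schauder regularity.

\section{Geometric preliminaries and the basic inequality}\label{sec:geometric}

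From now on $n\geqslant2$ and $p>0$, and a \emph{solution} is a function
$u\in C^2(\mathbb R^n)$ satisfying \eqref{eq:main}, $u\geqslant0$, and
$|\nabla u|<1$. The metric of its graph, the inverse metric, and the second
fundamental form are
\[
\bar g_{ij}=\delta_{ij}-u_iu_j,\qquad
\bar g^{ij}=\delta_{ij}+W^2u_iu_j,\qquad
h_{ij}=Wu_{ij}.
\]
In this notation \eqref{eq:main} reads
\begin{equation}\label{eq:trace}
\operatorname{tr}_{\bar g}h=W\bar g^{ij}u_{ij}=-u^p.
\end{equation}

\begin{lemma}\label{lem:regularity}
A solution $u\not\equiv0$ is positive and smooth.
\end{lemma}

\begin{proof}
The operator $\bar g^{ij}\partial_{ij}$ is locally uniformly elliptic, and
$\bar g^{ij}u_{ij}=-u^p/W\leqslant0$. A supersolution that attains its minimum
is constant \cite[Theorem~3.5]{GT}, so $u>0$. The coefficients and the
right-hand side are then $C^1$. A $C^2$ solution of a linear elliptic equation
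with coefficients and right-hand side in $C^{k,\alpha}_{\mathrm{loc}}$,
$k\geqslant0$, $0<\alpha<1$, belongs to $C^{k+2,\alpha}_{\mathrm{loc}}$
\cite[Theorem~6.17]{GT}. Induction on $k$ gives $u\in C^\infty$.
\end{proof}

It therefore suffices to consider smooth positive solutions. We write $\nabla$
and a dot for the Euclidean gradient and scalar product, and $\bar\nabla$,
$\Delta_{\bar g}$ for the connection and Laplacian of $\bar g$. Symmetric
two-tensors are identified with endomorphisms through $\bar g$. The Christoffel
symbols are $\bar\Gamma^k_{ij}=-W^2u_ku_{ij}$. Hence, by \eqref{eq:trace}, every
$C^2$ function $v$ satisfies
\begin{equation}\label{eq:operators}
\Delta_{\bar g}v=\bar g^{ij}v_{ij}-Wu^p\,\nabla u\cdot\nabla v,\qquad
\langle\bar\nabla v,\bar\nabla u\rangle_{\bar g}=W^2\,\nabla u\cdot\nabla v.
\end{equation}
For the height and for the squared distance to a point $y\in\mathbb R^n$ we get
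\begin{gather}
|\bar\nabla u|_{\bar g}^2=W^2-1,\qquad
\bar\nabla^2u=Wh,\qquad
\Delta_{\bar g}u=-Wu^p,\label{eq:height}\\
\Delta_{\bar g}|x-y|^2=2(n-1+W^2)-2Wu^p\,\nabla u\cdot(x-y).\label{eq:distance}
\end{gather}

\begin{lemma}\label{lem:basic}
Let $u$ be a positive solution, let $V$ be given by \eqref{eq:VP}, and put
$S\coloneqq h+u^p\bar g$. Then $\bar\nabla V=S\bar\nabla u$. Moreover, if $e$ is
any $\bar g$-unit vector and $\sigma\coloneqq S(e,e)$, then
\begin{equation}\label{eq:basic}
\Delta_{\bar g}V\geqslant W\Bigl(\frac n{n-1}\sigma^2-2u^p\sigma\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Differentiating $W^2=1+|\bar\nabla u|_{\bar g}^2$ and using \eqref{eq:height},
we find $\bar\nabla W=h\bar\nabla u$, so $\bar\nabla V=S\bar\nabla u$. The
contracted Codazzi equation
$\bar\nabla^ih_{ij}=\bar\nabla_j\operatorname{tr}_{\bar g}h$ and
\eqref{eq:trace} show that $S$ is divergence free. Thus
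\[
\Delta_{\bar g}V=\langle S,\bar\nabla^2u\rangle_{\bar g}
=W\bigl(|h|_{\bar g}^2-u^{2p}\bigr).
\]
In an orthonormal basis beginning with $e$, the first diagonal entry of $h$ is
$\sigma-u^p$, and the other $n-1$ diagonal entries have sum $-\sigma$. So
$|h|_{\bar g}^2\geqslant(\sigma-u^p)^2+\sigma^2/(n-1)$, which gives
\eqref{eq:basic}.
\end{proof}

\section{A pointwise Bernstein estimate}\label{sec:bernstein}

\begin{proposition}\label{prop:bernstein}
Every positive solution satisfies
\[
W\leqslant4^n(n+1)(1+2u)^{p+1}\qquad\text{in }\mathbb R^n.
\]
\end{proposition}

\begin{proof}
In Lemma~\ref{lem:basic}, take for $\sigma$ an eigenvalue of $S$ of largest
absolute value. Since $W\leqslant V$, we have
$|\bar\nabla V|_{\bar g}^2\leqslant\sigma^2(W^2-1)\leqslant\sigma^2WV$.
Completing a square gives
\[
\frac n{n-1}\sigma^2-2u^p\sigma\geqslant\frac{n+1}{n}\sigma^2-n(n-1)u^{2p}.
\]
Dividing \eqref{eq:basic} by $V$, we conclude that
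\begin{equation}\label{eq:logV}
\Delta_{\bar g}\log V\geqslant
\frac1n|\bar\nabla\log V|_{\bar g}^2-n(n-1)u^{2p}.
\end{equation}

Fix $y\in\mathbb R^n$, let $A\coloneqq1+2u(y)$, and define
\[
\eta\coloneqq2(A-u)^2-|x-y|^2,\qquad
\Omega\coloneqq\bigl\{x:|x-y|<\sqrt2\,(A-u(x))\bigr\}.
\]
The open set $\Omega$ contains $y$, and it is bounded because $u\geqslant0$. We
have $\eta=0$ on $\partial\Omega$, while $u<A$ and
$0<\eta\leqslant2A^2\leqslant4\eta(y)$ in $\Omega$. By \eqref{eq:height} and
\eqref{eq:distance}, in $\Omega$,
\begin{equation}\label{eq:cutoff}
\begin{split}
\Delta_{\bar g}\eta
&=2(W^2-n-1)+2Wu^p\bigl[2(A-u)+\nabla u\cdot(x-y)\bigr]\\
&\geqslant2(W^2-n-1).
\end{split}
\end{equation}

Let $z\in\Omega$ maximize $\eta^nV$ over $\overline\Omega$. At $z$ we have
$\bar\nabla\log V=-n\bar\nabla\log\eta$, so \eqref{eq:logV} yields
\[
0\geqslant n\frac{\Delta_{\bar g}\eta}{\eta}
-n|\bar\nabla\log\eta|_{\bar g}^2+\Delta_{\bar g}\log V
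\geqslant n\frac{\Delta_{\bar g}\eta}{\eta}-n(n-1)u^{2p}.
\]
Together with \eqref{eq:cutoff} and $A\geqslant1$, this gives
\[
W(z)^2\leqslant n+1+(n-1)A^{2p+2}\leqslant n^2A^{2p+2}.
\]
Hence $V(z)\leqslant(n+1)A^{p+1}$, and
$W(y)\leqslant V(y)\leqslant4^nV(z)$ by the choice of $z$.
\end{proof}

\section{A universal height bound}\label{sec:height}

\begin{lemma}\label{lem:height}
Every positive solution satisfies $u\leqslant C(n,p)$ in $\mathbb R^n$.
\end{lemma}

\begin{proof}
Fix $y\in\mathbb R^n$ and let $\psi(x)\coloneqq-\sqrt{n^2+|x-y|^2}$. Then
\[
\frac{\nabla\psi}{\sqrt{1-|\nabla\psi|^2}}=-\frac{x-y}{n},
\]
and this vector field has divergence $-1$. Since $u\geqslant0$, the function
$u-\psi$ attains its minimum over $\mathbb R^n$ at some point $z$. There
$\nabla u=\nabla\psi$ and $\nabla^2u\geqslant\nabla^2\psi$, so
\[
-u^p=W\bar g^{ij}u_{ij}\geqslant W\bar g^{ij}\psi_{ij}=-1,
\qquad |z-y|=nW|\nabla u|\leqslant nW.
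\]
The first relation gives $u(z)\leqslant1$. The second, with
Proposition~\ref{prop:bernstein}, then gives $|z-y|\leqslant C(n,p)$. Finally,
$u(y)\leqslant u(z)+|z-y|$ because $|\nabla u|<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}]
By Lemma~\ref{lem:regularity} we may assume $u>0$. Lemma~\ref{lem:height}
bounds $u$, and Proposition~\ref{prop:bernstein} then bounds $W$.
\end{proof}

\section{The contact inequality}\label{sec:contact}

Let $u$ be a positive solution. By Theorem~\ref{thm:bounds}, the set
\[
\mathcal R\coloneqq\overline{\{(u(x),W(x)):x\in\mathbb R^n\}}
\subset[0,\infty)\times[1,\infty)
\]
is compact. The next result restricts the curves that can touch $\mathcal R$
from above.

\begin{proposition}\label{prop:contact}
Let $\phi\in C([0,\infty))\cap C^2((0,\infty))$ satisfy
\begin{equation}\label{eq:admissible}
\phi(0)>0,\qquad\phi'>0\ \text{ on }(0,\infty),\qquad
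\lim_{s\downarrow0}\phi''(s)=-\infty.
\end{equation}
If $Z\coloneqq V-1-\phi(u)$ has supremum $0$ over $\mathbb R^n$, then there is
$(s,w)\in\mathcal R$ with $s>0$ such that
\begin{gather}
\phi(s)=w-1+\frac{s^{p+1}}{p+1},\label{eq:contact-value}\\
\frac n{n-1}\phi'(s)-s^p\leqslant
\frac{\phi''(s)}{\phi'(s)}\Bigl(w-\frac1w\Bigr).\label{eq:contact}
\end{gather}
\end{proposition}

\begin{proof}
For $j\geqslant1$, let $x_j$ maximize $Z-|x|^2/j$ over $\mathbb R^n$. The
maximum values tend to $\sup Z=0$. As $Z\leqslant0$, it follows that
$Z(x_j)\to0$ and $|x_j|^2/j\to0$; in particular $x_j/j\to0$. At $x_j$ we have
$\nabla Z=2x_j/j$ and
$\Delta_{\bar g}Z\leqslant j^{-1}\Delta_{\bar g}|x|^2$. Since $u$ and $W$ are
bounded, \eqref{eq:operators} and \eqref{eq:distance} give
\begin{equation}\label{eq:omori}
\langle\bar\nabla Z,\bar\nabla u\rangle_{\bar g}(x_j)\to0,\qquad
\Delta_{\bar g}Z(x_j)\leqslant o(1).
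\end{equation}
Along a subsequence, $(u(x_j),W(x_j))$ converges to a point
$(s,w)\in\mathcal R$, which satisfies \eqref{eq:contact-value}.

By \eqref{eq:height},
\[
\Delta_{\bar g}Z=\Delta_{\bar g}V+Wu^p\phi'(u)-(W^2-1)\phi''(u).
\]
Let $e_j$ be any $\bar g$-unit vector at $x_j$, and put
$\sigma_j\coloneqq S(e_j,e_j)$. Dividing by $W$ and using \eqref{eq:basic} and
\eqref{eq:omori}, we obtain at $x_j$
\begin{equation}\label{eq:sequence}
\frac n{n-1}\sigma_j^2-2u^p\sigma_j+u^p\phi'(u)
\leqslant\phi''(u)\Bigl(W-\frac1W\Bigr)+o(1).
\end{equation}
Whatever the choice of $e_j$, the first two terms have sum at least
$-\frac{n-1}{n}u^{2p}$. In particular, the left-hand side is bounded below.

If $s=0$, then $w=1+\phi(0)>1$, and the right-hand side of \eqref{eq:sequence}
tends to $-\infty$ by \eqref{eq:admissible}. This is impossible, so $s>0$.

If $w=1$, then \eqref{eq:sequence} gives
$-\frac{n-1}{n}s^{2p}+s^p\phi'(s)\leqslant0$, which is \eqref{eq:contact}.

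If $w>1$, choose $e_j=\bar\nabla u/|\bar\nabla u|_{\bar g}$ for large $j$. Since
$\bar\nabla Z=S\bar\nabla u-\phi'(u)\bar\nabla u$, at $x_j$ we have
\[
\sigma_j-\phi'(u)
=\frac{\langle\bar\nabla Z,\bar\nabla u\rangle_{\bar g}}{W^2-1}\to0.
\]
Passing to the limit in \eqref{eq:sequence} and dividing by $\phi'(s)$ gives
\eqref{eq:contact}.
\end{proof}

\section{Proof of the Liouville theorem}\label{sec:liouville}

Assume $(n-2)p\leqslant n+2$ and suppose that $u\not\equiv0$ is a solution. By
Lemma~\ref{lem:regularity}, $u>0$, so the function $P$ in \eqref{eq:VP} is
defined and positive. The restriction on $p$ enters only through
\begin{equation}\label{eq:exponent}
a-\frac{p+1}{2}=\frac{(n-2)(p+1)}{2n}\leqslant1.
\end{equation}

\subsection{The perturbed weight}

For $K,\varepsilon>0$, let $P_\varepsilon$ be as in \eqref{eq:P-eps}, and set
\[
b\coloneqq a(1+K\varepsilon),\qquad
\lambda\coloneqq\sup_{\mathbb R^n}P_\varepsilon,\qquad
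\phi(s)\coloneqq\lambda(\sqrt s+\varepsilon)^{2b}.
\]
By Theorem~\ref{thm:bounds}, $0<\lambda<\infty$, and
$V-1-\phi(u)=(P_\varepsilon-\lambda)(\sqrt u+\varepsilon)^{2b}$ has supremum
$0$. Writing
\[
\tau\coloneqq\frac{\sqrt s}{\sqrt s+\varepsilon},\qquad
t\coloneqq(1+K\varepsilon)\tau,
\]
we compute
\[
\phi'(s)=\frac{\lambda b(\sqrt s+\varepsilon)^{2b-1}}{\sqrt s},\qquad
\frac{s\phi'(s)}{\phi(s)}=at,\qquad
\frac{s\phi''(s)}{\phi'(s)}=at-\frac{1+\tau}{2}.
\]
As $s\downarrow0$, the first expression tends to $+\infty$ and the last to
$-\frac12$. Thus \eqref{eq:admissible} holds.

Let $(s,w)\in\mathcal R$ be the point given by Proposition~\ref{prop:contact}.
Multiply \eqref{eq:contact} by $s$, and use \eqref{eq:contact-value} and
$\frac n{n-1}a=p+1$. The result is
\[
(p+1)t(w-1)+(t-1)s^{p+1}
\leqslant\Bigl(at-\frac{1+\tau}{2}\Bigr)\Bigl(w-\frac1w\Bigr).
\]
Subtract $\frac{p+1}{2}t(w-\frac1w)$ from both sides. By \eqref{eq:gain} and
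\eqref{eq:exponent},
\begin{equation}\label{eq:reduced}
\frac{p+1}{2}\,t\,\frac{(w-1)^2}{w}+(t-1)s^{p+1}
\leqslant\Bigl(t-\frac{1+\tau}{2}\Bigr)\Bigl(w-\frac1w\Bigr).
\end{equation}
The coefficients satisfy
\[
t\geqslant\frac{\sqrt s}{\sqrt s+\varepsilon},\qquad
t-1=\frac{\varepsilon(K\sqrt s-1)}{\sqrt s+\varepsilon},\qquad
t-\frac{1+\tau}{2}=\frac{\varepsilon(K\sqrt s-\frac12)}{\sqrt s+\varepsilon}.
\]
Multiplying \eqref{eq:reduced} by $(\sqrt s+\varepsilon)/\varepsilon$ therefore
gives
\begin{equation}\label{eq:key}
\frac{(p+1)\sqrt s}{2\varepsilon}\,\frac{(w-1)^2}{w}
+\Bigl(\frac12-K\sqrt s\Bigr)\Bigl(w-\frac1w\Bigr)
\leqslant(1-K\sqrt s)\,s^{p+1}.
\end{equation}

\subsection{Passage to the limit and completion of the proof}

Keep $K$ fixed. The point $(s,w)$ depends on $\varepsilon$ and lies in the
compact set $\mathcal R$, so it converges to some $(s_0,w_0)$ along a sequence
$\varepsilon\to0$. We claim that
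\begin{equation}\label{eq:claim}
s_0\leqslant K^{-2},\qquad\text{and}\qquad
w-1\leqslant4s^{p+1}\ \text{ for small $\varepsilon$ in the sequence.}
\end{equation}

If $s_0=0$, then eventually $K\sqrt s\leqslant\frac14$. Dropping the first term
of \eqref{eq:key} gives $w-1\leqslant w-\frac1w\leqslant4s^{p+1}$.

If $s_0>0$, multiply \eqref{eq:key} by $\varepsilon$ and pass to the limit. This
gives $w_0=1$, so eventually $w-1\leqslant4s^{p+1}$. Now drop the first term of
\eqref{eq:key} and pass to the limit again. We find
$0\leqslant(1-K\sqrt{s_0})s_0^{p+1}$, and \eqref{eq:claim} is proved.

By \eqref{eq:contact-value} and \eqref{eq:claim}, for every $x\in\mathbb R^n$
and small $\varepsilon$ in the sequence,
\[
P_\varepsilon(x)\leqslant\lambda
=\frac{\phi(s)}{(\sqrt s+\varepsilon)^{2b}}\leqslant5s^{p+1-b}.
\]
As $\varepsilon\to0$, we have $P_\varepsilon(x)\to P(x)$ and
$p+1-b\to(p+1)/n>0$. Hence
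\[
0<P(x)\leqslant5s_0^{(p+1)/n}\leqslant5K^{-2(p+1)/n}.
\]
Since $P$ does not depend on $K$, this is false for large $K$. The
contradiction proves Theorem~\ref{thm:main}.\qed

\begin{remark}[The choice of weight]
At the critical exponent, the function obtained from $P$ by replacing $W-1$
with $\frac12|\nabla u|^2$ is constant on each bubble of $\Delta u+u^p=0$. This
suggests trying $\phi(s)=\lambda s^a$, which corresponds to $t=\tau=1$. Then
\eqref{eq:reduced} becomes $(w-1)^2\leqslant0$, and so excludes contact
everywhere on the curve \eqref{eq:contact-value} except at its two endpoints on
the line $w=1$. The shift of $\sqrt s$ by $\varepsilon$ deals with the endpoint
$s=0$, and the factor $1+K\varepsilon$ in the exponent deals with the other one.
\end{remark}

\begin{thebibliography}{99}\small

\bibitem{Azzollini}
A. Azzollini,
\emph{On a prescribed mean curvature equation in Lorentz--Minkowski space},
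J. Math. Pures Appl. (9) 106 (2016), 1122--1140.

\bibitem{Bartnik}
R. Bartnik,
\emph{Existence of maximal surfaces in asymptotically flat spacetimes},
Comm. Math. Phys. 94 (1984), 155--175.

\bibitem{BartnikSimon}
R. Bartnik and L. Simon,
\emph{Spacelike hypersurfaces with prescribed boundary values and mean curvature},
Comm. Math. Phys. 87 (1982), 131--152.

\bibitem{BIMM}
J. Byeon, N. Ikoma, A. Malchiodi, and L. Mari,
\emph{Compactness via monotonicity in nonsmooth critical point theory, with
application to Born--Infeld type equations},
J. Funct. Anal. 290 (2026), Paper No.~111438.

\bibitem{CGS}
L. A. Caffarelli, B. Gidas, and J. Spruck,
\emph{Asymptotic symmetry and local behavior of semilinear elliptic equations
with critical Sobolev growth},
Comm. Pure Appl. Math. 42 (1989), 271--297.

\bibitem{ChengYau}
S.-Y. Cheng and S.-T. Yau,
\emph{Maximal space-like hypersurfaces in the Lorentz--Minkowski spaces},
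Ann.\ of Math. 104 (1976), 407--419.

\bibitem{GidasSpruck}
B. Gidas and J. Spruck,
\emph{Global and local behavior of positive solutions of nonlinear elliptic equations},
Comm. Pure Appl. Math. 34 (1981), 525--598.

\bibitem{GT}
D. Gilbarg and N. S. Trudinger,
\emph{Elliptic Partial Differential Equations of Second Order},
Classics in Mathematics, Springer, Berlin, 2001.

\bibitem{Korevaar}
N. Korevaar,
\emph{An easy proof of the interior gradient bound for solutions to the
prescribed mean curvature equation},
Proc. Sympos. Pure Math. 45, Part~2, Amer. Math. Soc., 1986, 81--89.

\bibitem{Lu}
Z. Lu,
\emph{Logarithmic gradient estimates and universal bounds for semilinear
elliptic equations revisited},
arXiv:2308.14026, 2023.

\bibitem{MWWY}
X.-N. Ma, T. Wu, W. Wu, and B. Yu,
\emph{Liouville rigidity and universal spacelikeness estimates for a Lorentzian
prescribed mean curvature equation},
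arXiv:2608.07231, 2026.

\bibitem{Modica}
L. Modica,
\emph{A gradient bound and a Liouville theorem for nonlinear Poisson equations},
Comm. Pure Appl. Math. 38 (1985), 679--684.

\bibitem{Omori}
H. Omori,
\emph{Isometric immersions of Riemannian manifolds},
J. Math. Soc. Japan 19 (1967), 205--214.

\bibitem{PaynePhilippin}
L. E. Payne and G. A. Philippin,
\emph{Some maximum principles for nonlinear elliptic equations in divergence
form with applications to capillary surfaces and to surfaces of constant mean
curvature},
Nonlinear Anal. 3 (1979), 193--211.

\bibitem{ShiZhang}
S. Shi and Y. Zhang,
\emph{Universal spacelikeness estimates and Liouville rigidity for Lorentzian
$\sigma_k$ curvature equations},
arXiv:2609.25170, 2026.

\bibitem{Yau}
S.-T. Yau,
\emph{Harmonic functions on complete Riemannian manifolds},
Comm. Pure Appl. Math. 28 (1975), 201--228.

\bibitem{Zhang}
Y. R.-Y. Zhang,
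\emph{Critical $p$-Laplace equations with monotone coefficients: Liouville
classification and a Schoen-type Harnack inequality},
arXiv:2608.09113, 2026.

\end{thebibliography}
\end{document}
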